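\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\F{\mathcal{F}}
\let\eps\varepsilon
\let\emptyset\varnothing
\DeclareMathOperator\supp{supp}

\begin{document}

\title{The homometric set problem for graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two sets of vertices in a graph are homometric if they determine the same multiset of pairwise distances. Albertson, Pach and Young asked for the largest $h(n)$ such that every connected graph on $n$ vertices contains two disjoint homometric sets of size $h(n)$. The known bounds were polylogarithmic from below and linear from above. We show that $h(n)$ grows polynomially but not linearly: $h(n)=\Omega(n^{1/7}/\log n)$ and $h(n)=O(n/(\log n)^{1/15})$.
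\end{abstract}

\maketitle

\section{Introduction}
The \emph{profile} of a set $S$ of vertices in a connected graph $G$ is the multiset of the $\binom{|S|}{2}$ distances, measured in $G$, between its elements. Two sets are \emph{homometric} if they have the same size and the same profile. We write $h(G)$ for the largest $k$ such that $G$ has two disjoint homometric sets of size $k$, and we set
\[ h(n)=\min\{h(G): G \text{ is a connected graph on } n \text{ vertices}\}. \]
The following question was raised by Albertson, Pach and Young~\cite{APY}.

\begin{problem}\label{p:main}
How fast does $h(n)$ grow?
\end{problem}

To the best of our knowledge, it has remained open both whether $h(n)$ is linear in $n$ and whether it outgrows every power of $\log n$. We settle these two questions.

\begin{theorem}\label{t:lower}
Every connected graph $G$ on $n$ vertices satisfies
\[ h(G)=\Omega\left(\frac{n^{1/7}}{\log n}\right). \]
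\end{theorem}

\begin{theorem}\label{t:upper}
For all sufficiently large $n$, there is a connected graph $G$ on $n$ vertices with
\[ h(G)\le \frac{10n}{(\log n)^{1/15}}. \]
\end{theorem}

Some comments are in order. First, these theorems determine $\log h(n)$ up to a constant factor, but they do not determine the order of magnitude of $h(n)$ itself, and we do not expect either exponent to be sharp. Second, the two halves of a shortest path are homometric, so Theorem~\ref{t:lower} is only of interest for graphs of small diameter. For these, we prove a much stronger statement, in which the metric plays no role. Here and below, logarithms are to the base $2$.

\begin{theorem}\label{t:colour}
Let $n\ge2$. In any colouring of the edges of $K_n$ with $r$ colours, there are disjoint sets of vertices $A$ and $B$ which induce the same number of edges in each colour and satisfy
\[ |A|=|B|\ge \frac n2-3r\lceil n^{1/7}\rceil^6\log n. \]
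\end{theorem}

What matters for us is that $r$ may be a power of $n$: every graph of diameter $o(n^{1/7}/\log n)$ has $h(G)=n/2-o(n)$. The error term has to grow linearly with $r$. Indeed, if the edge $ij$ has colour $\min\{i,j,r\}$, then two disjoint sets of size at least two with the same colour counts cannot use any of the vertices $1,\dots,r-1$.

Homometric sets first arose in X-ray crystallography, and their structure in the integers was described by Rosenblatt and Seymour~\cite{RS}. For graphs, Albertson, Pach and Young~\cite{APY} proved that $h(n)=\Omega(\log n/\log\log n)$ and that $h(n)\le n/4$ for $n>3$. Alon~\cite{Alon} raised the lower bound to
\[ h(n)=\Omega\left(\frac{(\log n)^2}{(\log\log n)^2}\right), \]
while Axenovich and \"Ozkahya~\cite{AO} showed that $h(n)\le n/4-\Omega(\log\log n)$ for infinitely many $n$. These are the best previous general bounds that we know of. More was known for special classes. Axenovich and \"Ozkahya proved that $h(G)=\Omega(n^{1/(2d-2)})$ for graphs of fixed diameter $d$ and that $h(T)=\Omega(n^{1/3})$ for trees, and Fulek and Mitrovi\'c~\cite{FM} improved the latter bound to $\Omega(n^{1/2})$.

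In a graph of diameter two, homometric sets are just sets of the same size that induce the same number of edges. Such pairs were studied by Caro and Yuster~\cite{CY} and by Axenovich, Martin and Ueckerdt~\cite{AMU}. Bollob\'as, Kittipassorn, Narayanan and Scott~\cite{BKNS} proved that one can always find a disjoint pair of size $n/2-o(n)$; this is the case $r=2$ of Theorem~\ref{t:colour}, with a weaker error term.

The main difficulty in Theorem~\ref{t:lower} is disjointness. A graph of diameter $r$ has at most $n^{2r}$ profiles, so many of its subsets share a profile. However, these subsets may all intersect, and deleting their common vertices destroys the equality. To get round this, we build on an idea of Narayanan, Sahasrabudhe and Tomon~\cite{NST}. In their work on the multiplication table problem for bipartite graphs, they use the pigeonhole principle to find disjoint sets of vertices with equal degree sums. They then contract these sets, and so turn a question about induced subgraphs into one about subset sums. We do this with vectors in place of degrees, and we contract twice.

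We fix our notation and record three simple facts in Section~\ref{s:prelim}, and we sketch both arguments in Section~\ref{s:overview}. Section~\ref{s:part} contains the partitioning lemma, from which Theorems~\ref{t:colour} and~\ref{t:lower} are deduced in Section~\ref{s:lower}. Theorem~\ref{t:upper} is proved in Section~\ref{s:upper}, and Section~\ref{s:conc} lists some open problems.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$, and $d(u,v)$ for the distance between two vertices.

Suppose that the edges of a complete graph are coloured with $r$ colours. For a set of vertices $S$, let $p(S)\in\Z^r$ list the numbers of edges of each colour inside $S$. For disjoint sets $S$ and $T$, let $p(S,T)\in\Z^r$ do the same for the edges between $S$ and $T$.

A \emph{signed set} is an ordered pair $x=(x^+,x^-)$ of disjoint, possibly empty, sets of vertices. Its \emph{support} is $\supp x=x^+\cup x^-$, and signed sets are \emph{disjoint} if their supports are. We put $-x=(x^-,x^+)$ and $0x=(\emptyset,\emptyset)$, and we add disjoint signed sets by taking unions in each coordinate. A \emph{combination} of disjoint signed sets $x_1,\dots,x_m$ is a signed set $\sum_i\eps_ix_i$ with each $\eps_i\in\{-1,0,1\}$; it \emph{omits} $x_i$ if $\eps_i=0$.

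For a signed set $x$ and a set $T$ disjoint from its support, define
\[ \Delta(x)=p(x^+)-p(x^-)\qquad\text{and}\qquad \langle x,T\rangle=p(x^+,T)-p(x^-,T). \]
Note that $\langle x,T\rangle$ is linear in $x$ under combinations, and additive in $T$ under disjoint unions. We call two disjoint signed sets $x$ and $y$ \emph{orthogonal} if
\[ \langle x,\supp y\rangle=\langle y,\supp x\rangle=0. \]

\subsection{Sums and tail estimates}
Our first lemma is the standard pigeonhole argument behind Siegel's lemma. It plays the part that the partitioning lemma for integers plays in~\cite{NST}.

\begin{lemma}\label{l:equal}
Let $v_1,\dots,v_m\in\Z^\ell$, and suppose that in each coordinate the absolute values of their entries sum to at most $M$. Then there are $\eps_1,\dots,\eps_m\in\{-1,0,1\}$, at most $\ell\log(M+1)$ of which are zero, such that $\sum_i\eps_iv_i=0$.
\end{lemma}

\begin{proof}
Choose a solution of $\sum_i\eps_iv_i=0$ for which $Z=\{i:\eps_i=0\}$ is as small as possible. The sums $\sum_{i\in I}v_i$ with $I\subset Z$ take at most $(M+1)^\ell$ values. If $2^{|Z|}>(M+1)^\ell$, then two distinct sets $I,J\subset Z$ give the same sum. Setting $\eps_i=1$ on $I\setminus J$ and $\eps_i=-1$ on $J\setminus I$ then gives a solution with fewer zeros, a contradiction.
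\end{proof}

In the other direction, rapidly growing numbers have no equal sums.

\begin{lemma}\label{l:distinct}
Let $b\ge2$ and $q>0$, let $J$ be a finite set of positive integers, and suppose that $2b^{j-1}q\le c_j\le b^jq$ for each $j\in J$. Then the sums $\sum_{j\in I}c_j$ with $I\subset J$ are all distinct.
\end{lemma}

\begin{proof}
Since $b+\dots+b^{j-1}<2b^{j-1}$, each $c_j$ exceeds the sum of its predecessors. Hence the largest index at which two subsets differ decides which has the larger sum.
\end{proof}

Finally, we need Hoeffding's inequality~\cite{Hoeffding}.

\begin{proposition}\label{p:hoeffding}
If $Z$ is a sum of $\ell$ independent random variables with values in $[0,q]$, then $\P(Z\ge\E Z+t)\le\exp(-2t^2/(\ell q^2))$ for all $t>0$. \qed
\end{proposition}

\section{Overview of our approach}\label{s:overview}
We begin with an observation used by Caro and Yuster~\cite{CY}. If $A$ and $B$ partition a set $S$, then $p(A)=p(B)$ exactly when the vectors $p(\{v\},S\setminus\{v\})$ have the same sum over $A$ as over $B$. Lemma~\ref{l:equal} splits these vectors evenly after discarding $O(r\log n)$ vertices. Unfortunately, discarding vertices changes $S$, and with it all the vectors.

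This problem disappears if, instead of vertices, we work with pairwise orthogonal signed sets, since any one of them can be discarded or reversed without affecting the others. We produce such a family in two passes. In the first, we go from left to right and use equal sums to find signed sets, each of which is balanced with respect to the supports of all the earlier ones. We then treat each of these as a single vertex and repeat the argument from right to left. The second pass only discards or reverses whole pieces, so it preserves what the first pass achieved. Reducing a system of equations to a diagonal one in this way is in the spirit of the work of Brauer~\cite{Brauer} and Birch~\cite{Birch} on systems of forms.

For Theorem~\ref{t:upper}, we construct a random graph and take a union bound over the $3^n$ pairs of disjoint sets. Our graph must have diameter $o(n)$, so being homometric amounts to only $o(n)$ equations, and a typical equation must therefore hold with very small probability. We give almost every vertex $u$ a number of random bits. Each bit shortens by one the distance from $u$ to every vertex of one distant set, which we call a cell, and has almost no other effect. Each distance then yields a linear equation in the bits. The cells have geometrically increasing sizes, so by Lemma~\ref{l:distinct}, one equation determines many bits at once. Parts of rapidly increasing sizes also appear in the constructions of~\cite{CY,AO}.

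It remains to realise these distances using few extra vertices, which we do with a bundle of long paths. The point is that there is room for about $\log n/\log\log n$ cell sizes, whereas $O(\sqrt{\log n})$ paths suffice to single out a cell. Part of this mechanism is the familiar `bit gadget' from lower bounds for distance computations; see~\cite{ACK}, for example.

\section{A partitioning lemma}\label{s:part}
Throughout this section, we fix an $r$-colouring of the edges of $K_n$, where $n\ge2$, and we set $\kappa=2r\log n$.

\begin{lemma}\label{l:partition}
If $N$ is an integer with $n\le N^7$, then there are signed sets $y_1,\dots,y_N$ such that
\begin{enumerate}
\item $y_i$ and $y_j$ are orthogonal whenever $i\ne j$,
\item $|\supp y_i|\le N^6$ for each $i$, and
\item at most $2\kappa N^6$ vertices lie in none of the supports.
\end{enumerate}
\end{lemma}

Both passes rest on the following consequence of Lemma~\ref{l:equal}.

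\begin{proposition}\label{p:balance}
Let $x_1,\dots,x_m$ be disjoint signed sets, and let $T_1,\dots,T_\ell$ be sets of vertices that meet none of their supports. Then there is a combination $y$ of $x_1,\dots,x_m$ which omits at most $\ell\kappa$ of them and satisfies $\langle y,T_j\rangle=0$ for all $j\in[\ell]$.
\end{proposition}

\begin{proof}
Consider the vectors $v_i=(\langle x_i,T_1\rangle,\dots,\langle x_i,T_\ell\rangle)\in\Z^{r\ell}$. In any one coordinate, each edge of $K_n$ contributes to at most one $v_i$, so the absolute values of the entries sum to at most $n^2-1$. Lemma~\ref{l:equal} gives coefficients $\eps_i$, at most $r\ell\log(n^2)=\ell\kappa$ of them zero, with $\sum_i\eps_iv_i=0$. Take $y=\sum_i\eps_ix_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:partition}]
Partition the vertices into sets $V_1,\dots,V_{N^3}$, each of size at most $N^4$. For $t=1,\dots,N^3$ in turn, we choose a signed set $x_t$ with support in $V_t$ such that
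\begin{equation}\label{e:first}
\langle x_t,\supp x_s\rangle=0\quad\text{for all } s<t.
\end{equation}
To do so, apply Proposition~\ref{p:balance} to the signed sets $(\{v\},\emptyset)$ with $v\in V_t$ and to the sets $\supp x_1,\dots,\supp x_{t-1}$. We lose at most $N^3\kappa$ vertices of each $V_t$, and hence at most $\kappa N^6$ vertices in all.

Next, divide $[N^3]$ into consecutive intervals $I_1<\dots<I_N$ of length $N^2$. For $i=N,N-1,\dots,1$ in turn, use Proposition~\ref{p:balance} to choose a combination $y_i=\sum_{t\in I_i}\eps_tx_t$ such that
\begin{equation}\label{e:second}
\langle y_i,\supp y_j\rangle=0\quad\text{for all } j>i.
\end{equation}
Each $y_i$ omits at most $N\kappa$ of the $x_t$ with $t\in I_i$, so this pass loses at most $N\cdot N\kappa\cdot N^4=\kappa N^6$ further vertices. Also, $|\supp y_i|\le N^2\cdot N^4=N^6$. Finally, if $i<j$, then~\eqref{e:first} gives
\[ \langle y_j,\supp y_i\rangle=\sum_{t\in I_j}\sum_{s\in I_i}\eps_t|\eps_s|\,\langle x_t,\supp x_s\rangle=0. \]
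Together with~\eqref{e:second}, this shows that $y_i$ and $y_j$ are orthogonal.
\end{proof}

\section{Proof of the lower bound}\label{s:lower}
We first check that $\Delta$ is linear on an orthogonal family.

\begin{lemma}\label{l:linear}
If $y_1,\dots,y_N$ are pairwise orthogonal, then every combination of them satisfies $\Delta(\sum_i\eps_iy_i)=\sum_i\eps_i\Delta(y_i)$.
\end{lemma}

\begin{proof}
Let $i\ne j$. Adding and subtracting the equations $\langle y_i,\supp y_j\rangle=0$ and $\langle y_j,\supp y_i\rangle=0$, we obtain
\[ p(y_i^+,y_j^+)=p(y_i^-,y_j^-)\qquad\text{and}\qquad p(y_i^+,y_j^-)=p(y_i^-,y_j^+). \]
So, whatever $\eps_i$ and $\eps_j$ are, the edges between $\supp y_i$ and $\supp y_j$ contribute nothing to $\Delta(\sum_i\eps_iy_i)$. The edges inside $\supp y_i$ contribute $\eps_i\Delta(y_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:colour}]
Set $N=\lceil n^{1/7}\rceil$ and $\kappa=2r\log n$. We may assume that the claimed lower bound on $|A|$ exceeds $1$, since otherwise two single vertices will do.

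Let $y_1,\dots,y_N$ be given by Lemma~\ref{l:partition}. In each coordinate, the entries of the vectors $\Delta(y_i)\in\Z^r$ have absolute values summing to at most $n^2-1$. By Lemmas~\ref{l:equal} and~\ref{l:linear}, there is a combination $(A,B)$ of the $y_i$ which omits at most $\kappa$ of them and has $p(A)=p(B)$. Then
\[ |A|+|B|\ge n-2\kappa N^6-\kappa N^6=n-6rN^6\log n>2. \]
Summing the coordinates of $p(A)=p(B)$ gives $\binom{|A|}{2}=\binom{|B|}{2}$, so $|A|=|B|$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Let $G$ have diameter $r$, and let $n$ be large enough that $\lceil n^{1/7}\rceil^6\le2n^{6/7}$. If $r\le n^{1/7}/(24\log n)$, we colour each pair of vertices by its distance, and Theorem~\ref{t:colour} shows that $h(G)\ge n/4$.

Otherwise, take a shortest path $v_0v_1\dots v_r$ of length $r$ and put $s=\lfloor(r+1)/2\rfloor$. The sets $\{v_0,\dots,v_{s-1}\}$ and $\{v_s,\dots,v_{2s-1}\}$ are homometric, so $h(G)\ge r/2> n^{1/7}/(48\log n)$.
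\end{proof}

\section{Proof of the upper bound}\label{s:upper}
In this section, $n$ is always sufficiently large. Set
\begin{gather*}
b=\lceil(\log n)^{1/15}\rceil,\qquad \delta=\frac2b,\qquad R=8b^2=\frac{32}{\delta^2},\qquad k=\left\lfloor\frac{\log n}{4\log b}\right\rfloor,\\
w=2\lceil\sqrt{\log n}\,\rceil,\qquad q=2^w,\qquad H=2^{w/2},\qquad D=\left\lceil\frac{nR^2}{k}\right\rceil,
\end{gather*}
and let $N_j=b^jq$ for $j\in[k]$. Both $q$ and $H$ are $n^{o(1)}$ and exceed every fixed power of $\log n$. Also, $k=\Theta(\log n/\log\log n)$ and $N_k\le n^{1/4+o(1)}$. Let $m$ be the largest multiple of $kRqN_k$ not exceeding $(1-\delta/2)n$, so that
\[ \delta n/2\le n-m\le\delta n. \]
We shall construct a connected graph $G$ on $n$ vertices with $h(G)<5\delta n$.

\subsection{Cells and tests}
Take a set of $m$ vertices, which we call \emph{terminals}. Divide them into $R$ \emph{channels} of equal size, indexed by $[R]$, and divide each channel into $k$ equal parts. Divide the $j$th part of each channel into \emph{groups} of $qN_j$ terminals, and each of these groups into $q$ \emph{cells} of $N_j$ terminals; these cells have \emph{scale} $j$. Finally, divide every cell into \emph{boxes} of $q$ terminals.

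A \emph{design} consists of the following data.
\begin{itemize}
\item For each cell $S$, a \emph{position} $a(S)\in[D]$. The boxes and terminals in $S$ inherit this position.
\item For each box $X$ and each $c\in[R]$, a group $\Gamma(X,c)$ in channel $c$, together with a bijection $u\mapsto S(u,c)$ from $X$ to the set of cells of $\Gamma(X,c)$.
\end{itemize}
A \emph{test} is a pair $(u,c)$, where $u$ is a terminal and $c\in[R]$. Its \emph{target} is $S(u,c)$, its \emph{scale} is the scale of its target, and its \emph{gap} is $a(S(u,c))-a(u)$. A test is \emph{bad} if its gap is less than $12H$ in absolute value, or if some other test has the same scale and the same gap.

\begin{lemma}\label{l:design}
There is a design with the following properties.
\begin{enumerate}[\upshape(i)]
\item At most $2n$ tests are bad.
\item If a family $\F$ of cells covers at least $\delta n$ terminals, then all but at most $\delta n/2$ terminals $u$ have $S(u,c)\in\F$ for at least $\delta R/2$ values of $c$.
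\end{enumerate}
\end{lemma}

\begin{proof}
We make all the following choices independently. Each position is uniform in $[D]$. For each pair $(X,c)$, the group $\Gamma(X,c)$ is the one containing a uniformly random terminal of channel $c$, and the bijection is uniformly random. Thus $S(u,c)$ equals a given cell $S$ of channel $c$ with probability $|S|R/m$, and its scale is uniform in $[k]$.

Fix a test $(u,c)$, let $S$ be its target, and let $T$ be the cell containing $u$. Call the test \emph{degenerate} if $S=T$, or if $S=S(u',c)$ for some $u'\in T\setminus\{u\}$. Such a $u'$ cannot share a box with $u$, and choices for different boxes are independent, so the test is degenerate with probability at most $N_k^2R/m$.

Now condition on all the targets, and suppose that $(u,c)$ is not degenerate. Its gap is less than $12H$ in absolute value with probability at most $24H/D$. If another test has its terminal in the cell $T'$ and has target $S'$, then
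\[ a(S)-a(T)=a(S')-a(T') \]
is a nontrivial linear equation in the positions, because $S\ne T$ and $(S,T)\ne(S',T')$. It therefore holds with probability at most $1/D$. The expected number of other tests with the same scale as $(u,c)$ is at most $q+mR/k$. Altogether, $(u,c)$ is bad with probability at most
\[ \frac{N_k^2R}{m}+\frac{24H+q+mR/k}{D}\le\frac{1+o(1)}{R}. \]
There are at most $nR$ tests, so by Markov's inequality, (i) fails with probability at most $1/2+o(1)$.

For (ii), fix $\F$, and call a terminal \emph{poor} if fewer than $\delta R/2$ of its targets lie in $\F$. The number of targets of a given terminal that lie in $\F$ is a sum of $R$ independent indicators, with mean $\mu\ge\delta nR/m\ge\delta R$ and variance at most $\mu$. By Chebyshev's inequality, the terminal is poor with probability at most $4/(\delta R)=\delta/8$. The numbers of poor terminals in the $m/q$ boxes are independent and lie in $[0,q]$. Proposition~\ref{p:hoeffding} with $t=\delta m/4$ shows that there are more than $\delta n/2$ poor terminals with probability at most $\exp(-\delta^2m/(8q))$.

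The number of cells is $\sum_jm/(kN_j)\le m/(kq)$, so there are at most $2^{m/(kq)}$ choices for $\F$. As $k\delta^2\to\infty$ and $\delta^2m/q\to\infty$, property (ii) fails with probability $o(1)$.
\end{proof}

We fix such a design from now on.

\subsection{The graph}
Give the groups distinct \emph{addresses} $g\in\{0,\dots,H-1\}^w$, which is possible since $H^w\ge n$. Within each group, give the $q$ cells distinct \emph{labels} $\sigma\in\{0,1\}^w$. For a box $X$, we write $g(X)$ for the address of its group and $\sigma(X)$ for the label of its cell.

The vertices of $G$ other than the terminals induce a graph $K$, the \emph{skeleton}, which we now describe. For each channel $c$, take $4w+1$ disjoint paths, called the \emph{highways} of that channel:
\begin{itemize}
\item the \emph{address highways} $P^c_{i,+}$ and $P^c_{i,-}$, for $i\in[w]$;
\item the \emph{label highways} $Q^c_{i,0}$ and $Q^c_{i,1}$, for $i\in[w]$;
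\item the \emph{switch highway} $Q^c_*$.
\end{itemize}
The label and switch highways are called \emph{plain}. The vertices of each highway are numbered consecutively from $-2H$ to $D+2H$.

Each box $X$ has an \emph{out-port} for every highway, and an \emph{in-port} for every highway of the channel containing $X$. These ports are new vertices, and the ports of $X$ form a clique. Each port is joined to its highway by a path of new vertices, its \emph{connector}. The connector ends at the vertex numbered $a(X)+2H$ for an out-port, and at the vertex numbered $a(X)-2H$ for an in-port. Connectors to plain highways have length $5H$. A connector to $P^c_{i,\pm}$ has length
\[ 5H\pm g_i(\Gamma(X,c))\ \text{ for an out-port},\qquad 5H+1\mp g_i(X)\ \text{ for an in-port}. \]
In particular, all connectors have length between $4H$ and $6H$.

The number of vertices on the highways is
\[ O(RwD)=O\left(\frac{wR^3n}{k}\right)=O\left(\frac{n\log\log n}{(\log n)^{1/10}}\right)=o(\delta n), \]
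and the number on the connectors, including the ports, is $O(RwHn/q)=o(\delta n)$. We may therefore prolong one address highway so that $K$ has exactly $n-m$ vertices.

Finally, let $\xi(u,c)\in\{0,1\}$ be independent uniformly random bits, one for each test. A terminal $u$ in a box $X$ of channel $c_0$ is joined to the following ports of $X$, and to nothing else:
\begin{enumerate}[(a)]
\item all the ports for address highways, and the in-port for $Q^{c_0}_*$;
\item the in-port for $Q^{c_0}_{i,\sigma_i(X)}$, for each $i\in[w]$;
\item the out-port for $Q^c_{i,1-\sigma_i(S(u,c))}$, for each $c\in[R]$ and $i\in[w]$;
\item the out-port for $Q^c_*$, for each $c\in[R]$ with $\xi(u,c)=1$.
\end{enumerate}
This defines a connected graph $G$ on $n$ vertices, in which only the edges in (d) are random.

\subsection{Distances}
The neighbourhood of a terminal is a clique, so a terminal is never an interior vertex of a shortest path. In particular, distances between vertices of $K$ are the same in $G$ as in $K$, and do not depend on the bits. The next two lemmas deal with the remaining distances.

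\begin{lemma}\label{l:terminals}
Let $u$ and $v$ be distinct terminals with $\gamma=a(v)-a(u)\ge0$, and let $c$ be the channel of $v$.
\begin{enumerate}[\upshape(i)]
\item If $\gamma<4H$, then $d(u,v)\le16H+2$.
\item If $\gamma\ge4H$ and $v\in S(u,c)$, then $d(u,v)=\gamma+6H+3-\xi(u,c)$.
\item If $\gamma\ge4H$ and $v\notin S(u,c)$, then $d(u,v)$ does not depend on the bits.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be the boxes containing $u$ and $v$. For (i), use the out-ports of $X$ and $Y$ for any one address highway.

Suppose that $\gamma\ge4H$. Call a path from $u$ to $v$ \emph{direct} if it traverses exactly two connectors, the first from an out-port of $X$ and the second to an in-port of $Y$. Such a path uses a single highway, which belongs to channel $c$. Write the length of the shortest direct path along a given highway as $\gamma+6H+2+\lambda$. For the highway $P^c_{i,\pm}$, we have
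\[ \lambda=1\pm\bigl(g_i(\Gamma(X,c))-g_i(Y)\bigr). \]
For a plain highway, $\lambda\in\{0,1,2\}$, and $\lambda=0$ exactly when $u$ is adjacent to the relevant out-port and $v$ to the relevant in-port. This happens for some label highway if and only if $\sigma(Y)\ne\sigma(S(u,c))$, and for the switch highway if and only if $\xi(u,c)=1$. The least value of $\lambda$ is therefore
\[
\begin{cases}
1-\|g(\Gamma(X,c))-g(Y)\|_\infty & \text{if } v\notin\Gamma(X,c),\\
0 & \text{if } v\in\Gamma(X,c)\setminus S(u,c),\\
1-\xi(u,c) & \text{if } v\in S(u,c).
\end{cases}
\]
In all cases $d(u,v)\le\gamma+6H+3$, and (ii) and (iii) will follow once we show that every shortest path is direct.

A shortest path from $u$ to $v$ alternates between cliques of ports and highways, passing from one to the other along entire connectors. Suppose that it traverses $2s$ connectors, and that the first and the last meet their highways at the vertices numbered $t$ and $t'$. Then $t'-t\ge\gamma-4H$. Each of the $s-1$ intermediate visits to a clique changes the number of the highway vertex by at most $4H$. So the path has length at least
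\[ 2+2s\cdot4H+(t'-t)-4H(s-1)=2+4H(s+1)+(t'-t). \]
If the path is not direct, then either $s\ge2$, or $s=1$ and $t'-t\ge\gamma$. In both cases its length is at least $\gamma+8H+2>\gamma+6H+3$, a contradiction.
\end{proof}

\begin{lemma}\label{l:skeleton}
Let $y$ be a vertex of $K$ and let $X$ be a box. Then either none of the distances $d(u,y)$ with $u\in X$ depends on the bits, or there are $c\in[R]$ and a fixed function $f$ such that $d(u,y)=f(\xi(u,c))$ for all $u\in X$.
\end{lemma}

\begin{proof}
There is a unique highway $L$ such that $y$ lies on $L$ or on one of its connectors, ports included. Exchanging two plain highways of the same channel, along with their connectors and ports, is an automorphism of $K$ that fixes all other vertices. Hence, within each channel, the out-ports of $X$ for the plain highways other than $L$ are all at the same distance from $y$.

For $u\in X$, the distance $d(u,y)$ is one more than the least distance from $y$ to a neighbour of $u$. By (c), $u$ is adjacent to the out-ports of $w\ge2$ label highways in each channel, and at least one of these is not $L$. So an edge of type (d) has no effect on $d(u,y)$ unless its highway is $L$. This proves the lemma when $L$ is not a switch highway.

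Suppose that $L=Q^c_*$. The neighbours in (a) and (b) are the same for all $u\in X$. By the symmetry above, the least distance from $y$ to a neighbour in (c) is also the same for all $u\in X$. Thus $d(u,y)$ is determined by $\xi(u,c)$.
\end{proof}

\subsection{The union bound}
We can now show that $G$ is unlikely to contain large homometric sets.

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Fix disjoint sets of vertices $A$ and $B$ with $|A|\ge5\delta n$. We claim that they are homometric with probability at most $2^{-5n}$. There are at most $3^n$ such pairs, so the claim implies that $h(G)<5\delta n\le10n/(\log n)^{1/15}$ with positive probability.

We first find many tests whose bits matter. Call a cell $S$ \emph{heavy} if $|A\cap S|\ge\delta|S|$. At most $\delta n$ vertices of $A$ lie in $K$, and at most $\delta n$ lie in cells that are not heavy, so the heavy cells contain at least $3\delta n$ vertices of $A$. List the heavy cells in nondecreasing order of position, and take the shortest initial segment that contains at least $\delta n$ vertices of $A$. Let $U$ be the set of these vertices, and let $\F$ be the family of the remaining heavy cells. Since $|U|\le\delta n+N_k\le2\delta n$, the family $\F$ covers at least $\delta n$ terminals.

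Call a test $(u,c)$ \emph{useful} if $u\in U$, $S(u,c)\in\F$, and the test is not bad. By Lemma~\ref{l:design}, the number of useful tests is at least
\[ \frac{\delta n}{2}\cdot\frac{\delta R}{2}-2n=6n. \]
The gap of a useful test is nonnegative by the choice of $U$ and $\F$, so it is at least $12H$.

Next, we write down the equations. For $W\in\{A,B\}$ and an integer $\gamma\ge12H$, let $e_\gamma(W)$ be the number of pairs in $W$ at distance greater than $\gamma+6H+2$, and let
\[ \Phi_\gamma(W)=\sum_{(u,c)}\xi(u,c)\,|W\cap S(u,c)|, \]
where the sum runs over the tests with $u\in W$ and gap $\gamma$. Let $M$ be the list of the numbers
\[ \sum_{u\in A\cap X}\xi(u,c)\qquad\text{and}\qquad\sum_{u\in B\cap X}\xi(u,c), \]
over all boxes $X$ and all $c\in[R]$. This list takes at most $(q+1)^{2Rm/q}\le2^n$ values.

Consider the three kinds of pairs counted by $e_\gamma(W)$. The contribution of pairs of vertices of $K$ is a constant. By Lemma~\ref{l:skeleton}, the contribution of pairs consisting of a terminal and a vertex of $K$ is determined by $M$. For pairs of terminals, we use Lemma~\ref{l:terminals}. The pairs in part (i) are never counted, as $16H+2\le\gamma+6H+2$, and the pairs in part (iii) contribute a constant. A pair in part (ii) contributes $1-\xi(u,c)$ if the gap of $(u,c)$ is $\gamma$, and a constant otherwise. It follows that $e_\gamma(W)+\Phi_\gamma(W)$ is a function of $M$ alone.

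If $A$ and $B$ are homometric, then $e_\gamma(A)=e_\gamma(B)$ for all $\gamma$. So for each possible value $M_0$ of $M$, there are fixed integers $z_\gamma$ such that, whenever $A$ and $B$ are homometric and $M=M_0$, we have
\begin{equation}\label{e:system}
\Phi_\gamma(A)-\Phi_\gamma(B)=z_\gamma\quad\text{for all }\gamma\ge12H.
\end{equation}

To bound the probability of~\eqref{e:system}, fix the bits of all the tests that are not useful. The bit of a useful test occurs in exactly one equation, the one indexed by its gap. If the test has scale $j$, then its coefficient there lies between $\delta N_j=2b^{j-1}q$ and $N_j=b^jq$, because its target is heavy. Useful tests with the same gap have distinct scales, because they are not bad. By Lemma~\ref{l:distinct}, at most one assignment of the bits of the useful tests satisfies~\eqref{e:system}. Hence~\eqref{e:system} holds with probability at most $2^{-6n}$. Summing over the at most $2^n$ values of $M_0$ proves the claim, and with it the theorem.
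\end{proof}

\section{Conclusion}\label{s:conc}
We have shown that $h(n)$ is at least a fixed power of $n$ and that $h(n)=o(n)$, but a wide gap remains. We suspect that the upper bound is nearer the truth.

\begin{problem}\label{p:near}
Is $h(n)=n^{1-o(1)}$?
\end{problem}

By the argument of Section~\ref{s:lower}, a positive answer would follow from a positive answer to the next question.

\begin{problem}
Can the error term in Theorem~\ref{t:colour} be replaced by $rn^{o(1)}$, uniformly in $r$?
\end{problem}

This would seem to need a new idea. Our proof uses at least $r$ pairwise orthogonal signed sets, and so imposes on the order of $r^3$ equations, whereas the problem itself has only $r$.

Finally, the graphs of Section~\ref{s:upper} depend on having many routes of nearly equal length between two vertices, so they say nothing about trees. Fulek and Mitrovi\'c~\cite{FM} suggested that every tree contains disjoint homometric sets of linear size. If they are right, then Theorem~\ref{t:upper} shows that trees behave differently from general graphs.

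\begin{thebibliography}{99}

\bibitem{ACK}
A.~Abboud, K.~Censor-Hillel and S.~Khoury, \emph{Near-linear lower bounds for distributed distance computations, even in sparse networks}, Distributed Computing (DISC 2016), Lecture Notes in Comput. Sci. \textbf{9888}, Springer, 2016, 29--42.

\bibitem{APY}
M.~O. Albertson, J.~Pach and M.~E. Young, \emph{Disjoint homometric sets in graphs}, Ars Math. Contemp. \textbf{4} (2011), 1--4.

\bibitem{Alon}
N.~Alon, \emph{Problems and results in extremal combinatorics---III}, J. Comb. \textbf{7} (2016), 233--256.

\bibitem{AMU}
M.~Axenovich, R.~Martin and T.~Ueckerdt, \emph{Twins in graphs}, European J. Combin. \textbf{39} (2014), 188--197.

\bibitem{AO}
M.~Axenovich and L.~\"Ozkahya, \emph{On homometric sets in graphs}, Australas. J. Combin. \textbf{55} (2013), 175--187.

\bibitem{Birch}
B.~J. Birch, \emph{Homogeneous forms of odd degree in a large number of variables}, Mathematika \textbf{4} (1957), 102--105.

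\bibitem{BKNS}
B.~Bollob\'as, T.~Kittipassorn, B.~Narayanan and A.~Scott, \emph{Disjoint induced subgraphs of the same order and size}, European J. Combin. \textbf{49} (2015), 153--166.

\bibitem{Brauer}
R.~Brauer, \emph{A note on systems of homogeneous algebraic equations}, Bull. Amer. Math. Soc. \textbf{51} (1945), 749--755.

\bibitem{CY}
Y.~Caro and R.~Yuster, \emph{Large disjoint subgraphs with the same order and size}, European J. Combin. \textbf{30} (2009), 813--821.

\bibitem{FM}
R.~Fulek and S.~Mitrovi\'c, \emph{Homometric sets in trees}, European J. Combin. \textbf{35} (2014), 256--263.

\bibitem{Hoeffding}
W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{NST}
B.~Narayanan, J.~Sahasrabudhe and I.~Tomon, \emph{The multiplication table problem for bipartite graphs}, Combinatorica \textbf{37} (2017), 991--1010.

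\bibitem{RS}
J.~Rosenblatt and P.~D. Seymour, \emph{The structure of homometric sets}, SIAM J. Algebraic Discrete Methods \textbf{3} (1982), 343--350.

\end{thebibliography}

\end{document}
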